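\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\gw}[2]{\langle\!\langle\, #2 \,\rangle\!\rangle_{#1}}
\newcommand{\vw}{\mathcal W}
\newcommand{\vs}{\mathcal S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\title{Generators for Universal Equations in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every genus $g$, and every bound $N$ on the dimension of the
even cohomology of the target, finitely many universal equations for
Gromov-Witten invariants generate all the others on the even big phase space.
It is enough to use tautological relations with at most $\max(gN,2g+3)$ marked
points. We also show that cohomological field theories of a given rank, up to
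a given genus, are exactly the solutions of a finite system of partial
differential equations. No semisimplicity is assumed.
\end{abstract}

Each relation in the tautological ring of $\Mb_{g,n}$ gives a differential
equation satisfied by the Gromov-Witten potentials of every compact symplectic
manifold. We call it a \emph{genus-$g$ universal equation}. As $n$ grows there
are infinitely many such equations, but many of them can be obtained from
others by differentiation and by contraction with correlation functions. In
genus 0 they all come from the topological recursion relation and the WDVV
equation, by Keel's theorem \cite{Ke}. In genus 1 it suffices to add one more
recursion relation and Getzler's equation \cite{Ge1}, by a theorem of Petersen
\cite{Pe}. Individual equations were found in genus 2 in \cite{Ge2,BP} and in
genus 3 in \cite{KL1,KL2}. In \cite{KL2}, Kimura and Liu posed the problem of
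finding generators for the universal equations in each genus. These equations
matter most when quantum cohomology is not semisimple, since Teleman's
classification \cite{Te} is then unavailable.

For some time the expected answer was Pixton's list \cite{Pi}, whose members
were proved to be relations in \cite{PPZ}. That list is now known to be
incomplete. Canning, Kong, Pandharipande, Petersen, Pixton and Schmitt
\cite{CKPPPS} found a further cohomological relation on $\Mb_{2,14}$, and a
counterexample in very large genus is given in \cite{O}. To our knowledge there
is no $g\geq 2$ for which finitely many equations were known to suffice, even
for targets with cohomology of a given dimension. We prove that they suffice in
every genus, without first having to determine all the relations.

Let $V$ be a finite dimensional super vector space with a Poincar\'e pairing,
for example the cohomology of a compact symplectic manifold. Formal potentials
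$F_0,\dots,F_g$ on the big phase space of $V$ are called \emph{admissible} if
they satisfy the genus-0 equations and the vanishing forced by the dimension of
$\Mb_{h,n}$. These conditions are recalled in Section~\ref{sec:pre}, and are
themselves generated by finitely many equations. The \emph{even locus} is the
part of the big phase space on which all odd coordinates vanish.

\begin{thm}\label{thm:finite}
Let $g\geq1$, $N\geq 1$ and $s\geq0$. Let $F_0,\dots,F_g$ be admissible, and
suppose that the even part of $V$ has dimension at most $N$. Assume that the
universal equations coming from $\Mb_{h,n}$ with
\[
h\leq g,\qquad n\leq \max(gN,\,2g+3)+s
\]
hold on the even locus. Then every universal equation of genus at most $g$
with at most $s$ odd arguments holds on the even locus. It is obtained from the
assumed equations by differentiation and contraction.
\end{thm}

The assumed equations reduce to a finite list, which depends only on $g$, $N$
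and $s$. If $V$ has no odd part, we take $s=0$ and obtain every universal
equation on the whole big phase space.

Theorem~\ref{thm:finite} comes from a statement about the relations themselves,
in which $N$ does not appear. Call a relation on $\Mb_{g,n}$ \emph{old} if it is
a sum of relations pushed forward from proper boundary strata and of relations
$\psi_l^e\,\pi_l^*r'$. Here $\pi_l$ forgets the $l$-th marking and $r'$ is a
relation on $\Mb_{g,n-1}$.

\begin{thm}\label{thm:sym}
Let $g\geq1$ and $n\geq 2g+4$. A tautological relation on $\Mb_{g,n}$ which is
symmetric in $g+1$ of the markings is old. Hence the relations modulo the old
ones form a representation of the symmetric group in which only Young diagrams
with at most $g$ columns occur. This holds both in cohomology and in the Chow
ring.
\end{thm}

Kontsevich and Manin \cite{KM} proved that a genus-0 cohomological field theory
is the same thing as a solution of the WDVV equation. The next theorem gives a
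description of this kind in every genus. It involves all of $H^*(\Mb_{h,n})$,
and not only tautological classes.

\begin{thm}\label{thm:cohft}
Let $V$ be a finite dimensional, purely even vector space with a nondegenerate
symmetric form, and let $g\geq 0$. Cohomological field theories on $V$ in genus
at most $g$ are in bijection with the formal solutions of a finite system of
partial differential equations for finitely many tensor fields on $V$.
\end{thm}

The system is written down in Section~\ref{sec:cohft}. These results do not
settle every form of the problem in \cite{KL2}. We locate the generators but
give no closed formula for them, and we do not decide whether a single finite
list works for all $N$.

\section{Preliminaries}\label{sec:pre}

We label markings by a finite set $P$. A stable graph $\Gamma$ gives a gluing
map $\xi_\Gamma$ from $\Mb_\Gamma=\prod_v\Mb_{g(v),n(v)}$ to $\Mb_{g,P}$. A
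\emph{decorated graph} $[\Gamma,\alpha]$ consists of $\Gamma$ and a monomial
$\alpha$, of any degree, in the $\psi$ and $\kappa$ classes of its vertices. It
represents the class $\xi_{\Gamma*}\alpha$. Let $S_{g,P}$ be the
$\mathbb Q$-vector space spanned by decorated graphs, modulo the relations
obtained by inserting a genus-0 relation at a genus-0 vertex. Put
$S_\Gamma=\bigotimes_vS_{g(v),n(v)}$. The spaces of relations are
\[
K_{g,P}=\ker\big(S_{g,P}\to H^*(\Mb_{g,P})\big),\qquad
K_\Gamma=\ker\big(S_\Gamma\to H^*(\Mb_\Gamma)\big).
\]
By the K\"unneth formula, $K_\Gamma$ is spanned by tensors with a relation in
one factor. For the Chow version of Theorem~\ref{thm:sym}, replace $H^*$ by the
rational Chow ring in both kernels. The K\"unneth formula is not used in the
proof of that theorem.

The standard formulas (\cite{AC}, \cite[Appendix A]{GP}) define a commutative
product on these spaces, and pull-backs and push-forwards along gluing and
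forgetful maps. They lift the geometric operations, so they preserve relations.
They also obey the usual rules. The operations are functorial, pull-backs are
ring homomorphisms, and the projection formula holds. The pull-back $\pi_l^*$
of a graph is the sum of the pull-backs at its vertices, and
\begin{equation}\label{eq:bc}
\pi_{a*}\pi_b^*=\pi_b^*\pi_{a*}\qquad (a\neq b).
\end{equation}
These rules are identities between the formulas. Checking them uses only
relations on rational components, which is why we divided by those relations
and by no others.

Let $K^\partial_{g,P}$ be the sum of the spaces $\xi_{\Gamma*}K_\Gamma$ over
all graphs with at least one edge. For $L\subset P$ put
\[
O_L=K^\partial_{g,P}+\sum_{l\in L}\sum_{e\geq0}
\psi_l^e\,\pi_l^*K_{g,P\setminus\{l\}}.
\]
The old relations are the elements of $O_P$. By the projection formula,
\begin{equation}\label{eq:bd}
[\Gamma,\alpha]\cdot r=\xi_{\Gamma*}(\alpha\cdot\xi_\Gamma^*r)\in K^\partial_{g,P}
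\qquad\text{if $r\in K_{g,P}$ and $\Gamma$ has an edge.}
\end{equation}

Suppose $g\geq1$. If a graph has a vertex of genus $g$, the components of the
complement of that vertex are called \emph{tails}. Let $\delta_I$ be the
divisor with one tail, carrying the markings $I$. Set
\[
D_{uv}=\sum_{I\ni u,v}\delta_I,\qquad
\omega_u=\psi_u-\sum_{I\ni u}\delta_I .
\]
These classes are pulled back from $\Mb_{g,\{u,v\}}$ and $\Mb_{g,\{u\}}$
respectively.

We now recall the notation of \cite{L}. Choose a homogeneous basis
$\gamma_\alpha$ of $V$, with $\gamma_0$ the unit, and let $\gamma^\alpha$ be
the dual basis. The big phase space has coordinates $t^\alpha_m$, coordinate
vector fields $\tau_m(\gamma_\alpha)$ and flat connection $\nabla$. The
operators $\tau_\pm$ shift $m$ by $\pm1$. The potentials $F_h$ are even formal
power series, and $\gw{h}{\vw_1\cdots\vw_k}$ is the $k$-th covariant derivative
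of $F_h$. Koszul signs are understood throughout. Put
\[
\vw_1\circ\vw_2=\gw{0}{\vw_1\,\vw_2\,\gamma^\alpha}\gamma_\alpha,\qquad
T(\vw)=\tau_+\vw-\gw{0}{\vw\,\gamma^\alpha}\gamma_\alpha,
\]
and let $\vs=\gamma_0-\sum t^\alpha_{m}\tau_{m-1}(\gamma_\alpha)$ be the string
vector field. The potentials are \emph{admissible} if they satisfy two
conditions.
\begin{itemize}
\item[(A1)] $F_0$ satisfies the string equation and the recursion relation
$T(\vw_1)\circ\vw_2=0$.
\item[(A2)] For $h\geq1$ and $\sum a_i>3h-3+n$, we have
$\gw{h}{T^{a_1}(\vw_1)\cdots T^{a_n}(\vw_n)}=0$.
\end{itemize}
Gromov-Witten potentials are admissible. By \cite{Ke}, (A1) implies all genus-0
universal equations. From (A1) and the formula
$\nabla_\vw T(\vw')=T(\nabla_\vw\vw')-\vw\circ\vw'$ we get
\begin{equation}\label{eq:dT}
\nabla_\vw T^a(\vw')=T^a(\nabla_\vw\vw')-T^{a-1}(\vw\circ\vw')\qquad(a\geq1).
\end{equation}
Thus differentiating (A2) along $T(\vw)$ adds an argument with $a=1$.
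Differentiating along $\vw$ adds an argument with $a=0$, up to terms with $n$
arguments in which one $a_i$ drops by 1. It follows that (A2) is generated by
the finitely many cases with all $a_i\geq2$ and $\sum(a_i-1)=3h-2$.

To translate relations into equations we use the classes
$\kappa_{b_1,\dots,b_j}=\pi_*(\psi^{b_1+1}\cdots\psi^{b_j+1})$ with
$b_i\geq1$, where $\pi$ forgets $j$ additional markings. They form a basis for
the polynomials in $\kappa$ classes. To a vertex of genus $h$ with decoration
$\psi_1^{a_1}\cdots\psi_m^{a_m}\kappa_{b_1,\dots,b_j}$ and arguments
$v_1,\dots,v_m\in V$ we assign
\[
\gw{h}{T^{a_1}(v_1)\cdots T^{a_m}(v_m)\,T^{b_1+1}(\vs)\cdots T^{b_j+1}(\vs)}.
\]
Multiply over the vertices and insert $\gamma_\alpha\otimes\gamma^\alpha$ at
each edge. This defines a function $\langle x\rangle(v_1,\dots,v_n)$ on the big
phase space for each $x\in S_{g,n}$. The \emph{universal equation} of
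$r\in K_{g,n}$ is $\langle r\rangle=0$. For relations without $\kappa$ classes
this is the translation used in \cite{KL2}. The fields $T^a(\gamma_\alpha)$
span all vector fields, so the equations with arbitrary vector fields as
arguments are those of the $\psi$-multiples of $r$.

By (A1) and (A2), $\langle x\rangle=0$ for a decorated graph $x$ whose
decoration at some vertex has degree greater than the dimension at that vertex.
Therefore each $K_{h,n}$ contributes only finitely many further equations.

\begin{lem}\label{lem:der}
For admissible potentials, $x\in S_{g,n}$, an even vector $v\in V$ and
$e\geq0$,
\[
\langle\psi_{n+1}^e\,\pi_{n+1}^*x\rangle(v_1,\dots,v_n,v)
=\nabla_{T^e(v)}\,\langle x\rangle(v_1,\dots,v_n).
\]
\end{lem}

\noindent{\bf Proof}: By the Leibniz rule we may assume that $x$ has a single
vertex. Write $l=n+1$ and $\vw=T^e(v)$. The pull-back of
$\psi^a\kappa_{b_1,\dots,b_j}$ is
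\[
\psi^a\kappa_{b_1,\dots,b_j}
-\sum_{i=1}^j\psi^a\,\psi_l^{b_i}\,\kappa_{b_1,\dots,\widehat{b_i},\dots,b_j}
-\sum_{i:\,a_i>0}\Delta_i ,
\]
where $\Delta_i$ is the divisor $\delta_{\{i,l\}}$ carrying the original
decoration with $a_i$ lowered by 1. Multiplication by $\psi_l$ kills
$\Delta_i$.

The first term corresponds to differentiating the potential. By \eqref{eq:dT},
$\nabla_\vw T^{a_i}(v_i)=-T^{a_i-1}(\vw\circ v_i)$ for $a_i>0$. This gives the
term $\Delta_i$ if $e=0$, and it vanishes if $e>0$. Finally we have
$\nabla_\vw\vs=-\tau_-\vw$, while (A1) gives $T(\tau_-\vw)+\vw\circ\vs=\vw$.
Hence $\nabla_\vw T^{b+1}(\vs)=-T^{b+e}(v)$, which gives the middle sum.
$\Box$

\section{Generators for relations on $\Mb_{g,n}$}\label{sec:gen}

We prove the following more precise form of Theorem~\ref{thm:sym}.

\begin{thm}\label{thm:precise}
Let $g\geq1$. Let $\{0\}$, $A$ and $B$ be disjoint subsets of $P$ with
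$|A|=g+1$ and $|B|=g+2$. If $r\in K_{g,P}$ is invariant under all permutations
of $A$, then $r\in O_{A\cup B}$.
\end{thm}

The idea is to let one fixed relation $\rho$ act on $r$ as a correspondence,
and to compute the result twice. Using that $r$ is a relation, we get
$(g+1)!\,r$ modulo old relations. Using that $\rho$ is a relation, we get an
old relation.

Put $k=g+1$. Let $A'=\{i'\mid i\in A\}$ be a second copy of $A$, and let
$Q=P\sqcup A'$. There are two maps
\[
p,\ p':\Mb_{g,Q}\longrightarrow\Mb_{g,P}.
\]
The map $p$ forgets $A'$. The map $p'$ forgets $A$ and then renames $A'$ as
$A$. For $\gamma\in S_{g,Q}$ and $x\in S_{g,P}$ define
\[
\gamma\star x=p_*(\gamma\cdot p'^*x)\in S_{g,P}.
\]
This is a relation whenever $\gamma$ or $x$ is a relation.

Let $J\subset S_{g,Q}$ be spanned by the decorated graphs whose strata are
mapped by $p$ into the boundary of $\Mb_{g,P}$. These are the graphs which have
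no vertex of genus $g$, or have a tail containing two markings of $P$. Both
conditions persist under degeneration, so $J$ is an ideal.

\begin{lem}\label{lem:J}
If $\gamma\in J$ and $y\in K_{g,Q}$, then $p_*(\gamma\cdot y)\in K^\partial_{g,P}$.
\end{lem}

\noindent{\bf Proof}: Let $\gamma=[\Gamma,\alpha]$. Forgetting $A'$ and
stabilizing gives a graph $\bar\Gamma$ with at least one edge. We have
$p\circ\xi_\Gamma=\xi_{\bar\Gamma}\circ p_\Gamma$, where $p_\Gamma$ is a
composition of forgetful maps on factors and of deletions of factors
$\Mb_{0,3}$. So
\[
p_*(\gamma\cdot y)=\xi_{\bar\Gamma*}\,p_{\Gamma*}(\alpha\cdot\xi_\Gamma^*y).
\]
Since $\alpha\cdot\xi_\Gamma^*y$ lies in $K_\Gamma$, its push-forward lies in
$K_{\bar\Gamma}$. $\Box$

\medskip
Let $U=A\sqcup A'$, a set with $2k$ elements. For distinct $u,v\in U$ put
\[
\theta_{uv}=D_{uv}-D_{0u}-D_{0v}-\omega_0 .
\]

\begin{lem}\label{lem:rho}
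There is a relation on $\Mb_{g,\{0\}\cup U}$, valid in the Chow ring, of the
form
\[
\rho=\sum_{\mu}\ \prod_{\{u,v\}\in \mu}\theta_{uv}\ +\ \rho_\partial .
\]
Here $\mu$ runs over the perfect matchings of $U$, and $\rho_\partial$ is a
combination of decorated graphs with no vertex of genus $g$.
\end{lem}

\noindent{\bf Proof}: Clader and Janda \cite{CJ} proved that for integers
$a_i$ with sum zero, Pixton's double ramification formula vanishes in the Chow
ring in every degree greater than $g$. We use degree $k$. Modulo graphs with no
vertex of genus $g$, and up to a power of 2, this part of the formula is
$\Theta^k/k!$, where
\[
\Theta=\frac12\sum_ia_i^2\psi_i-\frac12\sum_I\Big(\sum_{i\in I}a_i\Big)^2\delta_I
=\frac12\sum_ia_i^2\omega_i-\sum_{i<j}a_ia_jD_{ij}.
\]
Substituting $a_0=-\sum_{u\in U}a_u$, we obtain
\[
\Theta=\frac12\sum_{u\in U}a_u^2\,(\omega_u+\omega_0+2D_{0u})
-\sum_{\{u,v\}\subset U}a_ua_v\,\theta_{uv}.
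\]
So $\Theta^k/k!$ is homogeneous of degree $2k=|U|$ in the $a_u$, and its
coefficient of $\prod_ua_u$ is $(-1)^k\sum_\mu\prod\theta_{uv}$. This
coefficient is the alternating sum of the values of $\Theta^k/k!$ at the points
of $\{0,1\}^U$. The same alternating sum of the relations of \cite{CJ} is a
nonzero multiple of the required $\rho$. $\Box$

\medskip
We also write $\rho$ for the pull-back of this relation to $\Mb_{g,Q}$. It has
the same form, and $\rho_\partial\in J$.

\begin{lem}\label{lem:first}
If $r\in K_{g,P}$ is invariant under all permutations of $A$, then
$\rho\star r-k!\,r\in O_A$.
\end{lem}

\noindent{\bf Proof}: By Lemma~\ref{lem:J} with $y=p'^*r$, we have
$J\star r\subset K^\partial_{g,P}$. So we may compute with $\rho$ modulo $J$.
Expand each product of the $\theta_{uv}$ into monomials in the $D_{uv}$ and
$\omega_0$. Each $i\in A$ occurs in at most one factor of such a monomial
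$\gamma$. There are three cases.

(a) The monomial $\gamma$ has a factor $D_{0i}$ or $D_{ij}$ with $i,j\in A$.
Then $\gamma\in J$.

(b) Some $i\in A$ does not occur in $\gamma$. Then $\gamma=\pi_i^*\gamma_1$ for
some $\gamma_1$, and $p'=p''\circ\pi_i$ for a forgetful map $p''$. By
\eqref{eq:bc},
\[
\gamma\star r=p_*\pi_i^*(\gamma_1\cdot p''^*r)
=\pi_i^*\,p_*(\gamma_1\cdot p''^*r)\in\pi_i^*K_{g,P\setminus\{i\}} .
\]

(c) Otherwise $\gamma=\prod_{i\in A}D_{i\,\sigma(i)'}$ for a permutation
$\sigma$ of $A$. Each $\sigma$ occurs once, with coefficient 1. Expand $\gamma$
into products $\prod_i\delta_{I_i}$ with $i,\sigma(i)'\in I_i$. Modulo $J$ we
may assume $I_i\cap P=\{i\}$ for all $i$. Then no $I_i$ contains another, so
the product vanishes unless the sets $I_i$ are disjoint. This forces
$I_i=\{i,\sigma(i)'\}$.

Thus in case (c), $\gamma$ is congruent modulo $J$ to the image of the map
$\xi:\Mb_{g,P}\to\Mb_{g,Q}$ which attaches these $k$ tails. The map
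$p\circ\xi$ is the identity, and $p'\circ\xi$ is a permutation of $A$. Hence
$(\xi_*1)\star r=p_*\xi_*\xi^*p'^*r=r$. Summing over $\sigma$ proves the lemma.
$\Box$

\medskip
Let $J_0\subset S_{g,P}$ be spanned by the decorated graphs which have no
vertex of genus $g$, or have a tail containing two markings of $P\setminus A$.

\begin{lem}\label{lem:span}
$\displaystyle S_{g,P}=J_0+\sum_{l\in B}\sum_{e\geq0}
\omega_l^e\,\pi_l^*S_{g,P\setminus\{l\}}$.
\end{lem}

\noindent{\bf Proof}: Let $x$ be a decorated graph with a vertex $v$ of genus
$g$. Let $m$ be the number of markings of $B$ at $v$, and let $c$ be the number
of factors $\kappa_j$ in the decoration of $v$. We use induction on $(m,c)$ in
lexicographic order.

If $m=0$, all $g+2$ markings of $B$ lie on tails. If two of them lie on the
same tail, then $x\in J_0$. If not, they lie on $g+2$ different tails. One of
these tails contains no marking of $A$, because $|A|=g+1$. By stability it
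contains at least two markings, so again $x\in J_0$.

If $m>0$, choose $l\in B$ at $v$, and let $e$ be the exponent of $\psi_l$ in
$x$. Let $x'$ be obtained from $x$ by deleting $l$ and $\psi_l^e$. It is
stable, since $g\geq1$ and $v$ has another half-edge. In the expansion of
$\omega_l^e\,\pi_l^*x'$ every graph has a vertex of genus $g$, and every
marking which is on a tail of $x$ remains on a tail. So the terms in which $l$
is on a tail have smaller $m$. The other terms are obtained from $x$ by
replacing each $\kappa_j$ at $v$ by $\kappa_j-\psi_l^j$. They consist of $x$
itself and of terms with the same $m$ and smaller $c$. The lemma follows by
induction. $\Box$

\begin{lem}\label{lem:second}
For every $x\in S_{g,P}$ we have $\rho\star x\in O_B$.
\end{lem}

\noindent{\bf Proof}: Neither $p$ nor $p'$ affects the markings of
$P\setminus A$, so $p'^*J_0\subset J$. Lemma~\ref{lem:J} with $y=\rho$ gives
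$\rho\star J_0\subset K^\partial_{g,P}$.

By Lemma~\ref{lem:span} it remains to treat $x=\omega_l^e\,\pi_l^*x'$ with
$l\in B$. The relation $\rho$ is pulled back from $\Mb_{g,\{0\}\cup U}$, so
$\rho=\pi_l^*\rho'$ for a relation $\rho'$. Also
$p'^*\omega_l=\omega_l=p^*\omega_l$. The projection formula and \eqref{eq:bc}
give
\[
\rho\star x=\omega_l^e\,\pi_l^*(\rho'\star x'),\qquad
\rho'\star x'\in K_{g,P\setminus\{l\}} .
\]
The class $\omega_l^e-\psi_l^e$ is a combination of graphs with an edge. By
\eqref{eq:bd} we may therefore replace $\omega_l^e$ by $\psi_l^e$ modulo
$K^\partial_{g,P}$. $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:precise} and Theorem~\ref{thm:sym}}:
By Lemmas~\ref{lem:first} and \ref{lem:second}, both $\rho\star r-k!\,r$ and
$\rho\star r$ lie in $O_{A\cup B}$. Hence so does $r$. If $n\geq2g+4$, then for
any $A$ we can choose $B$ and the marking $0$, which proves the first assertion
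of Theorem~\ref{thm:sym}. An irreducible representation whose first row has
length at least $g+1$ is generated by a vector symmetric in $g+1$ markings.
Since $O_P$ is stable under permutations, the second assertion follows. $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:finite}}:
Put $s_h=s+2(g-h)$. We show that
$\langle r\rangle(v_1,\dots,v_n)$ vanishes on the even locus whenever
$h\leq g$, $r\in K_{h,n}$, and the $v_i$ are basis vectors of which at most
$s_h$ are odd. We use induction on $(h,n)$ in lexicographic order. The case
$h=0$ follows from (A1). The case $n\leq\max(gN,2g+3)+s$ is the hypothesis.

For larger $n$, the number of even arguments is greater than
\[
\max(gN,2g+3)-2(g-h)\ \geq\ \max(hN,2h+3).
\]
(For $N=1$, note that the left side equals $2h+3$.) So some $h+1$ of the even
arguments are equal. Let $A$ be the set of their markings. There are at least
$2h+4$ even arguments in all, so we can choose $B$ and $0$ among the other even
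ones. Averaging $r$ over the permutations of $A$ does not change
$\langle r\rangle(v_1,\dots,v_n)$. By Theorem~\ref{thm:precise} we may then
assume that $r$ has one of the following two forms.

(a) $r=\psi_l^e\,\pi_l^*r'$, where $r'\in K_{h,n-1}$ and $v_l$ is even. By
Lemma~\ref{lem:der}, $\langle r\rangle$ is the derivative of
$\langle r'\rangle$ along $T^e(v_l)$. This vector field is tangent to the even
locus, on which $\langle r'\rangle$ vanishes by induction.

(b) $r$ is obtained from a graph $\Gamma$ with at least one edge by inserting a
relation $r'\in K_{h',n'}$ at one vertex $w$, and arbitrary classes at the
other vertices. Either $h'<h$, or $h'=h$ and $n'<n$. The function
$\langle r\rangle$ is a sum over labellings of the edges by dual basis vectors,
and every summand has a factor $\langle r'\rangle$. On the even locus a summand
vanishes unless every vertex has an even number of odd labels. We claim that
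there are then at most $s_{h'}$ odd labels at $w$, so that the factor
$\langle r'\rangle$ vanishes by induction.

Consider a component of $\Gamma\setminus\{w\}$ joined to $w$ by $j$ odd edges.
If $j=1$, the component contains an odd marking, by parity. If $j\geq2$, it
contributes at least $j-1\geq j/2$ to the first Betti number $b_1(\Gamma)$.
Each loop at $w$ has two labels and contributes 1 to $b_1(\Gamma)$. So the
number of odd labels at $w$ is at most
$s_h+2b_1(\Gamma)\leq s_h+2(h-h')=s_{h'}$, as claimed. $\Box$

\section{Cohomological field theories of finite rank}\label{sec:cohft}

In this section $V$ is purely even, and cohomology has complex coefficients. A
cohomological field theory in genus at most $g$ is a collection of equivariant
maps $\Omega_{h,n}:V^{\otimes n}\to H^{\rm even}(\Mb_{h,n})$, for $h\leq g$,
which satisfy the two splitting axioms. We do not require a unit. For
$c\in H^*(\Mb_{h,n})$ define a formal tensor field in $t\in V$ by
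\[
\Phi_c(v_1,\dots,v_n)=\sum_{m\geq0}\frac1{m!}\int_{\Mb_{h,n+m}}
\pi^*c\cdot\Omega_{h,n+m}(v_1,\dots,v_n,t,\dots,t).
\]
These fields satisfy the following equations.
\begin{itemize}
\item[(E1)] The map $c\mapsto\Phi_c$ is linear and equivariant, and it is zero
on odd classes.
\item[(E2)] If $\Gamma$ has one edge, then $\Phi_{\xi_{\Gamma*}(\otimes_wc_w)}$
is the contraction of the fields $\Phi_{c_w}$ along that edge.
\item[(E3)] $\Phi_{\pi_{n+1}^*c}(v_1,\dots,v_n,v)=\partial_v\Phi_c(v_1,\dots,v_n)$.
\end{itemize}
Conversely, suppose (E1)--(E3) hold for all $h\leq g$ and all $n$. Setting
$t=0$ and using Poincar\'e duality gives a cohomological field theory, and (E3)
shows that $\Phi$ is recovered from it. So Theorem~\ref{thm:cohft} follows from
the next statement.

\begin{thm}\label{thm:ext}
There is an integer $n_1=n_1(g,\dim V)$ such that every solution of
{\rm(E1)--(E3)} in the finite range $h\leq g$, $2h+n\leq n_1$ extends uniquely
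to a solution for all $h\leq g$ and all $n$.
\end{thm}

Note that this range contains every vertex of every stable graph in the range.

Fix $h$. For $n\geq3$ put
\[
H_n=H^*(\Mb_{h,n}),\quad Y_n=\bigoplus_k\gr^W_kH^k(\M_{h,n}),\quad
Z_n=\bigoplus_k\gr^W_{k+1}H^k(\M_{h,n}).
\]
Let $C_n$ be the direct sum of the spaces
$H^*(\Mb_\Gamma)_{{\rm Aut}\,\Gamma}$ over graphs with one edge, modulo the
following identifications: for each graph with two edges, the two
push-forwards of any class on its stratum are set equal. Deligne's weight
spectral sequence \cite{D} gives an exact sequence
\begin{equation}\label{eq:del}
0\to Z_n\to C_n\to H_n\to Y_n\to0 .
\end{equation}
It is compatible with permutations of the markings and with forgetful
pull-backs.

For any of these four sequences $X_n$, put
$\mathsf X_n=X_n\otimes_{\mathfrak S_n}V^{\otimes n}$, where $\mathfrak S_n$ is
the symmetric group. Then $\mathsf X=\bigoplus_{n\geq3}\mathsf X_n$ is a graded
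module over the polynomial ring $\Sym V$, with
$v\cdot(x\otimes w)=\pi_{n+1}^*x\otimes(w\otimes v)$. The sequence
\eqref{eq:del} becomes an exact sequence of modules.

\begin{lem}\label{lem:fg}
The modules $\mathsf Y$ and $\mathsf Z$ are finitely generated.
\end{lem}

\noindent{\bf Proof}: Write $n=3+m$. It is enough to prove finite generation
when we divide only by the permutations of the last $m$ markings, since
$\mathsf Y$ and $\mathsf Z$ are quotients of the resulting modules.

Let $E\to\M_{h,3}$ be the universal curve with its three sections removed. Then
$\M_{h,3+m}$ is the complement of the diagonals in the fibre power $E^m$.
Consider the Leray spectral sequence of this inclusion \cite{Tot}. Its term
$E_2^{p,q}$ is a sum of copies of $H^p(E^{m-q})(-q)$, so it has weights at
least $p+2q$. Hence only the rows $q=0$ and $q=1$ contribute to $Y_n$ and
$Z_n$. These rows are $H^*(E^m)$ and $\bigoplus_{i<j}H^*(E^{m-1})(-1)$. Since
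$\Sym V$ is Noetherian, it suffices to show that they give finitely generated
modules.

A fibre of $E$ has cohomology $\mathbb C\oplus\mathbb H$, where $\mathbb H$ is
a local system of finite rank placed in degree 1. By the Leray spectral
sequence over $\M_{h,3}$ and the K\"unneth formula, the module for $q=0$ has a
finite filtration by subquotients of
\[
H^*\big(\M_{h,3},\ \textstyle\bigwedge^*(\mathbb H\otimes V)\big)\otimes\Sym V .
\]
The first factor is finite dimensional, because the exterior algebra has finite
rank. For $q=1$ the same argument applies, after tensoring the local system
with $(\mathbb C\oplus\mathbb H)\otimes V^{\otimes2}$ to account for the double
point. $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:ext}}:
By Lemma~\ref{lem:fg} and the Hilbert basis theorem, we can choose
$n_1\geq2g+4$ with the following property. For $h\leq g$ and $n>n_1-2h$, we
have $\mathsf Z_n=V\cdot\mathsf Z_{n-1}$, and the Koszul complex
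\begin{equation}\label{eq:kos}
\textstyle\bigwedge^2V\otimes\mathsf Y_{n-2}\to V\otimes\mathsf Y_{n-1}
\to\mathsf Y_n\to0
\end{equation}
is exact.

We extend $\Phi$ by induction on $(h,n)$ in lexicographic order. An equivariant
map as in (E1) is the same as a linear map $\Phi:\mathsf H_n\to\mathbb C[[t]]$.
Suppose that $2h+n>n_1$ and that all earlier maps have been constructed.

The right side of (E2) involves only earlier maps. It defines
$\beta:\mathsf C_j\to\mathbb C[[t]]$ for $j\leq n$, since the result of
contracting along two edges does not depend on their order. The Leibniz rule
and (E3) give $\beta(v\cdot b)=\partial_v\beta(b)$. In degrees $j<n$ the map
$\beta$ factors through $\Phi$, by (E2). So it kills $\mathsf Z_{n-1}$, and
therefore it kills $\mathsf Z_n=V\cdot\mathsf Z_{n-1}$. Thus $\beta$ is defined
on the image $\bar{\mathsf C}_n$ of $\mathsf C_n$ in $\mathsf H_n$.

Equations (E2) and (E3) require that $\Phi=\beta$ on $\bar{\mathsf C}_n$ and
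that $\Phi(v\cdot x)=\partial_v\Phi(x)$ for $x\in\mathsf H_{n-1}$. By
\eqref{eq:kos} we have $\mathsf H_n=\bar{\mathsf C}_n+V\cdot\mathsf H_{n-1}$,
so there is at most one such map.

For existence, let $e_i$ be a basis of $V$, and suppose that
$\sum_ie_i\cdot x_i=b\in\bar{\mathsf C}_n$. By \eqref{eq:kos},
\[
x_i=\sum_je_j\cdot x_{ij}+b_i,\qquad x_{ij}=-x_{ji}\in\mathsf H_{n-2},\quad
b_i\in\bar{\mathsf C}_{n-1}.
\]
Then $b=\sum_ie_i\cdot b_i$. Since partial derivatives commute,
\[
\sum_i\partial_i\Phi(x_i)=\sum_i\partial_i\Phi(b_i)=\beta(b).
\]
So the two requirements are consistent. They force $\Phi$ to vanish on odd
classes, because the earlier maps do. $\Box$

\section{Comparison with known results}\label{sec:compare}

In genus 0 and 1, the theorems of Keel \cite{Ke} and Petersen \cite{Pe} are
stronger than Theorem~\ref{thm:finite}, since their lists do not depend on $N$.
For $g=1$, Theorem~\ref{thm:sym} leaves only the sign representation when
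$n\geq6$, and Petersen's theorem shows that nothing new occurs there.

The closest earlier work in higher genus is that of Petersen, Tavakol and Yin
\cite{PTY}. They decompose the tautological rings of powers of the universal
curve over $\M_g$ by means of correspondences. For fixed $g$, this reduces the
study of those rings for all $n$ to finitely many symplectic local systems. The
sum over matchings in Lemma~\ref{lem:rho}, and its use as a correspondence,
belong to that circle of ideas; see also \cite{RW}. Their results concern the
terms of a universal equation which contain the top genus potential. They do
not see relations in which every graph has only vertices of lower genus. Such
relations do occur. The equation of \cite{KL2} which involves only $F_0$, $F_1$
and $F_2$ comes from one on $\Mb_{3,2}$, and the relation of \cite{CKPPPS} is
another. The new point in Section~\ref{sec:gen} is that the same correspondence
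controls these relations too, because $\rho\star r$ is old for every $r$.

The distinction between old and new relations goes back to Pixton \cite{Pi}.
The relation of \cite{CKPPPS} has Young diagram $(2^7)$, with exactly $g=2$
columns. It first gives a nontrivial equation with even primary arguments when
$N=7$, and its number of markings is $14=gN$. So it lies exactly on the bounds
in Theorems~\ref{thm:finite} and \ref{thm:sym}. Pixton's relations are closed
under gluing, pull-back and multiplication. Hence Theorem~\ref{thm:sym} shows
that all cohomological relations are generated by Pixton's together with
relations which have $n\leq2g+3$ or have at most $g$ columns.

Tosteson \cite{To} proved finite generation results for $H_i(\Mb_{g,n})$ as $n$
varies and $i$ is fixed. The results above treat all degrees at once, which is
what the differential equations require. The passage from representations of
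symmetric groups to modules over $\Sym V$ in Section~\ref{sec:cohft} is a
standard device in representation stability \cite{Sn,CEF}.

\medskip
\noindent{\bf Remark}:
The proof of Theorem~\ref{thm:precise} uses only that the relations are closed
under the operations of Section~\ref{sec:pre} and contain $\rho$. So
Theorem~\ref{thm:sym} also holds for the larger system of numerically trivial
tautological classes.

\end{document}
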